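# Hardness of the beltway problem: reconstructing points on a circle from exact distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the beltway problem, the input is the unlabeled multiset of pairwise distances among unknown points on a circle of integer length $N$, and the task is to recover the points. The problem originates in X-ray crystallography, and whether it has a polynomial-time algorithm is a long-standing question.

We answer this question negatively, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. The result holds for exact distances and for $N$ written in unary. It therefore separates the beltway problem from its analogue on a line, which is solvable in pseudo-polynomial time. On a torus of any fixed dimension $d\ge2$, we prove that the problem is strongly NP-complete.

Our reduction stores variables in the Fourier phases attached to the divisors of $N$. Its constraints act only between divisors that differ in one prime. We connect distant divisors with the linking technique that Chen, Tao and Verschae developed for load balancing.

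**Keywords:** Beltway Problem, Homometric Sets, Phase Retrieval, NP-hardness.

## 1 Introduction

We study a classical reconstruction problem. For a subset $A$ of a finite abelian group, let $\Delta A$ be the multiset of the $|A|^2$ differences $a-a'$ with $a,a'\in A$. In the *beltway problem* we receive $N$ and a multiset $D$ of elements of $\mathbb Z_N=\mathbb Z/N\mathbb Z$, and we must decide whether $D=\Delta A$ for some $A\subseteq\mathbb Z_N$. Knowing $\Delta A$ is the same as knowing the arc lengths between all pairs of points. It is also the same as knowing the magnitudes of the Fourier transform of $A$, which are what a diffraction experiment measures.

Patterson [14] studied such sets in 1944. Skiena, Smith and Lemke [12] took up the algorithmic question in 1990, together with its analogue on a line, the *turnpike problem*. On a line, polynomial factorization gives a pseudo-polynomial algorithm [13]. On a circle, neither such an algorithm nor a hardness proof has been available, to our knowledge; see [7, 11] for more recent accounts.

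**Contribution Overview.** We reduce 3-colorability of a graph with $m$ edges to the beltway problem with $N=m^{O(\log\log m)}$ (Theorem 1). Hence there is no algorithm polynomial in $N$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. There is also no quasi-polynomial algorithm unless all of NP has one. Both statements extend to finding $A$ when it is promised to exist.

The reduction is slightly superpolynomial, so we do not prove NP-hardness on the circle under polynomial-time reductions. We do prove it for $\mathbb Z_N^d$ with any fixed $d\ge2$ (Theorem 2), which includes the three-dimensional setting of crystallography.

**Technical Contribution.** Our starting point is the lower bound of Chen, Tao and Verschae [5] for $\ell_q$-norm load balancing. In their construction, arithmetic can enforce a constraint only between labels that differ in very few digits. They realize an arbitrary pattern of constraints by linking distant labels through chains of small changes. The chains come from a decomposition of a permutation into one-coordinate moves, and each link is identified by a unique sum.

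We apply this idea to the exponent vectors of the divisors of $N$. The multiset $\Delta A$ leaves the Fourier phases of $A$ undetermined, and there is essentially one phase for each divisor. We use these phases to store colors. Integrality of the coefficients of $A$ imposes a congruence modulo $p$ between the phases of the divisors $t$ and $pt$. Constraints are thus available along the edges of a hypercube, and linking embeds any graph into this cube with logarithmic overhead. Each constraint receives its own position, identified by unique differences. For this last step a Sidon set suffices, so we do not need the progression-free sets of [5].

These congruences give equalities, which cannot create hardness alone. The additional ingredient is a family of six subsets of $\mathbb Z_{12}$ whose phases are three *distinct* cube roots of unity. We show that the resulting inequality constraint holds for every solution of the instance, including solutions that do not have the intended form.

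**Related Work.** The closest work is [12]. It gives exponential-time algorithms, and hardness results when distances carry errors or the dimension is unbounded. It also shows that $\exp(2^{\Omega(\log n/\log\log n)})$ noncongruent $n$-point sets on a circle can share their distances. Further hardness results for erroneous data appear in [6]. Phase retrieval is NP-hard when the measurement vectors are part of the input [9]. For algorithms and uniqueness with Fourier measurements, see [2, 7, 11].

The description of sets with equal differences through multipliers of modulus one is due to Rosenblatt and Seymour [15, 16]. Our use of Kronecker's theorem follows the theory of difference sets, as in Turyn [18]. Abboud et al. [1] proved that recognizing sumsets is NP-complete. Their input records no multiplicities, whereas ours must specify every multiplicity exactly. Like them, we use one distant point to make a set rigid.

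## 2 Lower Bound

Our main result is the following reduction. It is from 3-colorability, which is NP-complete.

**Theorem 1.** *There is a deterministic algorithm that maps a graph with $m$ edges to an integer*
$$N=m^{(1/\ln2+o(1))\ln\ln m}$$
*and a multiset $D$ in $\mathbb Z_N$, in time $N^{O(1)}$, such that the graph is 3-colorable if and only if $D=\Delta A$ for some $A\subseteq\mathbb Z_N$.*

### 2.1 Cube Coloring – 3-Coloring with a Special Structure

Consider the cube whose vertices are the subsets of $\{0,\dots,r\}$. For $j\notin S$, it has an edge $\{S,S\cup\{j\}\}$ of *direction* $j$. An instance of *cube coloring* specifies two disjoint sets of edges, $E_=$ and $E_{\ne}$, where all edges of $E_{\ne}$ have direction $0$. A solution colors the vertices with $\mathbb Z_3$ so that edges of $E_=$ have equal colors at their ends and edges of $E_{\ne}$ have different colors.

**Lemma 1.** *A graph with $m\ge2$ edges can be transformed in polynomial time into an instance of cube coloring with $2^r=\Theta(m\log m)$ that has a solution if and only if the graph is 3-colorable.*

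This is the linking step. It is proved in Appendix A.

### 2.2 Overview of the reduction

Let $\omega=e^{2\pi\mathrm i/3}$, and let $K$ be a finite abelian group. For $u:K\to\mathbb C$ and a character $\chi$ of $K$, write $\hat u(\chi)=\sum_yu(y)\chi(y)$.

A *gadget system* over $K$ consists of pairwise disjoint sets of characters, called *ports*, and a collection of *gadgets*. A gadget $g$ uses some of the ports. It has a nonempty set of *states*, each of which assigns colors in $\mathbb Z_3$ to these ports. Each state $\sigma$ comes with a nonzero function
$$u_g^\sigma:K\to\{0,\pm1,\pm\omega,\pm\omega^2\}.$$
We require three conditions.

- **G1.** The sign pattern $(u_g^\sigma)^3:K\to\{0,\pm1\}$ does not depend on $\sigma$.
- **G2.** There is a function $b_g$ on characters such that $\hat u_g^\sigma(\chi)=\omega^{\sigma(x)}b_g(\chi)$ whenever $\chi$ lies in a port $x$ of $g$. Both $\hat u_g^\sigma$ and $b_g$ vanish outside the ports of $g$.
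- **G3.** Any two gadgets have states that agree on their common ports.

A *coloring* of the system assigns colors to all ports so that every gadget is in one of its states. A *phase solution* consists of numbers $s(\chi)$ of modulus one and functions $u'_g:K\to\mathbb Z[\omega]$ such that
$$\hat u'_g(\chi)=s(\chi)\,b_g(\chi)\qquad\text{for all }g\text{ and }\chi.$$

**Lemma 2.** *Let a gadget system over $K$ have $\nu$ gadgets, and let $p_{\max}$ be the largest prime factor of $|K|$. In polynomial time we can construct a prime $P=O(\nu^2+p_{\max})$ not dividing $3|K|$, and a multiset $D$ in $G=\mathbb Z_3\times K\times\mathbb Z_P$, such that:*

1. *if the system has a coloring, then $D=\Delta A$ for some $A\subseteq G$;*
2. *if $D=\Delta A$ for some $A\subseteq G$, then the system has a phase solution.*

We prove Lemma 2 in Section 2.3. In Section 2.4 we express cube coloring as a gadget system. In Section 2.5 we show that every phase solution of that system yields a solution of cube coloring.

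### 2.3 Positions with Unique Differences

**Construction.** Put $H=\mathbb Z_3\times K$. A function $u:K\to\{0,\pm1,\pm\omega,\pm\omega^2\}$ defines a set $X(u)\subseteq H$ as follows. Its fiber over $y\in K$ is
$$\emptyset\ \text{ if }u(y)=0,\qquad\{c\}\ \text{ if }u(y)=\omega^c,\qquad\mathbb Z_3\setminus\{c\}\ \text{ if }u(y)=-\omega^c.$$
The sum of $\omega^c$ over this fiber is $u(y)$, and the size of the fiber depends only on $u(y)^3$.

Make two copies of every gadget, and index the copies by $v=1,\dots,2\nu$. A copy $v$ of $g$ in state $\sigma$ has the set $X_v=X(u_g^\sigma)$, and we put $b_v=b_g$. Add an *anchor* $v=0$ with no ports, $X_0=H$ and $b_0=0$.

**Observation 1.** *If $v$ and $v'$ are in states that agree on their common ports, then the multiset $X_v-X_{v'}$ does not depend on these states.*

*Proof.* A multiset is determined by the sums of all characters over it. For a character of $H$ that is trivial on $\mathbb Z_3$, the sum depends only on the fiber sizes, which are fixed by G1. For the character $(c,y)\mapsto\omega^c\chi(y)$, condition G2 shows that the sum is
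$$b_v(\chi)\overline{b_{v'}(\chi)},\tag{1}$$
because the colors cancel on a common port. The remaining characters are complex conjugates of these. ∎

Denote this multiset by $D_{vv'}$. By G3 it is defined for all $v,v'$, even when the system has no coloring.

Erdős and Turán [8] give an explicit Sidon set of $2\nu$ integers, that is, a set with distinct positive differences, of diameter $\mu=O(\nu^2)$. Translate it so that its largest element is $M=4\mu+1$, and call its elements $t_1,\dots,t_{2\nu}$. They lie in $(3M/4,M]$. Let $t_0=0$ and $T=\{t_0,\dots,t_{2\nu}\}$. Then $T$ is also a Sidon set. Let $P$ be the least prime exceeding both $3M$ and $p_{\max}$, and define
$$D=\biguplus_{v,v'}D_{vv'}\times\{t_v-t_{v'}\}.$$

*Proof of Lemma 2.* Given a coloring, put each copy in the state that the coloring prescribes, and let $A=\bigcup_vX_v\times\{t_v\}$. Observation 1 gives $\Delta A=D$, which proves part 1.

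For part 2, suppose that $\Delta A=D$. Translating or negating $A$ does not change $\Delta A$.

**Claim 1.** *After a translation and possibly a negation, the projection $W$ of $A$ to $\mathbb Z_P$ equals $T$.*

*Proof.* All sets $X_v$ are nonempty, so $W-W=T-T$ in $\mathbb Z_P$. Translate so that $0\in W$, and represent $W$ by integers in $[-M,M]$. Since $P>3M$, the equality $W-W=T-T$ then holds over the integers. Translate again so that $\min W=0$ and $\max W=M$.

Every positive element of $T-T$ lies in $(0,M/4)$ or in $(3M/4,M]$. Hence $W=W_0\cup W_1$, with $W_0\subseteq[0,M/4)$ and $W_1\subseteq(3M/4,M]$. Comparing the differences larger than $M/2$ gives
$$W_1-W_0=T\setminus\{0\}.$$
Suppose that $w_0\ne w_0'$ lie in $W_0$ and $w_1\ne w_1'$ lie in $W_1$. Then
$$(w_1-w_0)-(w_1'-w_0)=(w_1-w_0')-(w_1'-w_0')$$
represents a nonzero difference of $T$ in two ways, which is impossible. Thus $W_0=\{0\}$ or $W_1=\{M\}$. In the first case $W=T$, and in the second case $M-W=T$. ∎

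Write $A=\bigcup_vA_v\times\{t_v\}$, and define
$$u'_v(y)=\sum_{c:\,(c,y)\in A_v}\omega^c\in\mathbb Z[\omega].$$
Fix a character $\chi$ of $K$. Put $a_v=\hat u'_v(\chi)$, and abbreviate $b_v(\chi)$ to $b_v$.

The nonzero differences of $T$ are distinct modulo $P$. Therefore $A_v-A_{v'}=D_{vv'}$ for $v\ne v'$, and $\biguplus_v(A_v-A_v)=\biguplus_vD_{vv}$. By (1),
$$a_v\overline{a_{v'}}=b_v\overline{b_{v'}}\quad(v\ne v'),\qquad\sum_v|a_v|^2=\sum_v|b_v|^2.\tag{2}$$

For the two copies $v,v'$ of a gadget, the first identity gives
$$|a_v-a_{v'}|^2=|a_v|^2+|a_{v'}|^2-|b_v|^2-|b_{v'}|^2.$$
Sum this over all gadgets and add $|a_0|^2$. By the second identity, the total is zero. Hence $a_0=0$, and the two copies of each gadget have the same value $a_v$.

It follows that the first identity in (2) also holds for $v=v'$. Thus $(a_v)_v=s(\chi)(b_v)_v$ for some $s(\chi)$ of modulus one. Taking one copy of each gadget gives a phase solution. ∎

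### 2.4 Defining the Gadgets

Fix an instance of cube coloring. Let $p_0=2$, let $p_1,\dots,p_r$ be distinct primes greater than $3$, and set
$$K=\mathbb Z_4\times\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_r}.$$
Write its elements as $y=(y_0,\dots,y_r)$ and its characters as $\chi=(\chi_0,\dots,\chi_r)$. There are two kinds of ports.

- For $S\subseteq\{0,\dots,r\}$, the port $S$ consists of the characters with $\chi_0^2=1$ and $\{j:\chi_j\ne1\}=S$.
- For $S\subseteq\{1,\dots,r\}$, the port $S^*$ consists of the characters with $\chi_0$ of order $4$ and $\{j\ge1:\chi_j\ne1\}=S$.

With brackets denoting indicators and congruences taken modulo $p_j$, define
$$\delta_j(y)=[y_j\equiv0],\qquad d_j(y)=[y_j\equiv0]-[y_j\equiv1],\qquad e_S=\prod_{j\in S}d_j.$$
We create three kinds of gadgets.

- **Vertex gadgets.** Each vertex $S$ has a gadget with the single port $S$. In state $a\in\mathbb Z_3$, its function is $\omega^ae_S$.
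- **Equality gadgets.** Each edge $\{S,S\cup\{j\}\}$ of $E_=$, with $j\notin S$, has a gadget on these two ports. Its states are the pairs $(a,a)$, with function $\omega^a\delta_je_S$.
- **Inequality gadgets.** Each edge $\{S,S\cup\{0\}\}$ of $E_{\ne}$, with $0\notin S$, has a gadget on the ports $S$, $S\cup\{0\}$ and $S^*$. Its states are the six triples $(a,b,c)$ of distinct colors. The function is $\phi(y_0)e_S(y)$, where
$$(\phi(0),\phi(1),\phi(2),\phi(3))=(-\omega^c,\ \omega^a,\ 0,\ -\omega^b).$$

**Lemma 3.** *These gadgets form a gadget system. If the cube coloring instance has a solution, then the system has a coloring.*

*Proof.* Condition G1 is immediate.

For G2, every function is a product of functions of single coordinates, so its transform factors. In coordinate $j$, the transform of a constant is supported on the trivial character. The transform of $d_j$ is supported on characters of order $p_j$, and that of $\delta_j$ on characters of order $1$ or $p_j$. This settles the vertex and equality gadgets.

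For an inequality gadget we have $\omega^a+\omega^b+\omega^c=0$. Therefore
$$\sum_{k=0}^3\phi(k)\xi^k=\begin{cases}2\omega^a&\xi=1,\\2\omega^b&\xi=-1,\\-(1+\xi)\,\omega^c&\xi=\pm\mathrm i,\end{cases}\tag{3}$$
which gives G2.

Two distinct gadgets share at most one port, and each gadget allows every color at each of its ports. This gives G3.

Finally, a solution of cube coloring colors the ports $S$. Give $S^*$ the third color if it belongs to an inequality gadget, and any color otherwise. ∎

**Remark.** Viewed as subsets of $\mathbb Z_{12}$, the six sets $X(\phi)$ are translates of $\{0,3,4,9,11\}$ and $\{0,3,7,8,9\}$. These two sets are known to have the same differences: they form the pair 5-Z18, 5-Z38 in Forte's catalogue of chords [10].

### 2.5 From Phases to Colors

Fix a phase solution. Let $\mathcal O$ be the ring of integers of the cyclotomic field of order $3|K|$. We use two standard facts [19].

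- **F1** (Kronecker). If $z\in\mathcal O$ and $z\bar z=1$, then $z$ is a root of unity.
- **F2.** Let $\mathfrak p$ be a prime ideal of $\mathcal O$ containing the rational prime $p$. A root of unity is congruent to $1$ modulo $\mathfrak p$ if and only if its order is a power of $p$.

Since $9\nmid3|K|$, each root of unity in $\mathcal O$ is uniquely of the form $\omega^c\eta$, where the order of $\eta$ is prime to $3$. We call $c\in\mathbb Z_3$ its *color*.

For $S\subseteq\{0,\dots,r\}$, put
$$\zeta_j=e^{2\pi\mathrm i/p_j},\quad\chi_S(y)=\prod_{j\in S}\zeta_j^{y_j},\quad s_S=s(\chi_S),\quad\Pi_S=\prod_{j\in S}(1-\zeta_j),\quad K_S=\prod_{j\in S}\mathbb Z_{p_j}.$$
On the quotient $K_S$ of $K$, the transform of $e_S$ at $\chi_S$ is $\Pi_S$.

Suppose that all ports of a gadget $g$ consist of characters of some quotient of $K$. Then $u'_g$ and all the functions $u_g^\sigma$ factor through this quotient. We may compute their transforms there, since doing so divides all of them by the same number.

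**Lemma 4.** *Each $s_S$ is a root of unity in $\mathcal O$.*

*Proof.* For the vertex gadget $g$ of $S$, the function $u'_g$ factors through some $w:K_S\to\mathbb Z[\omega]$. The transform of $w$ vanishes at every character that is trivial in some coordinate. Hence $w$ sums to zero along every coordinate line.

We have
$$s_S\Pi_S=\sum_{z\in K_S}w(z)\prod_{j\in S}\zeta_j^{z_j}=\sum_{z\in K_S}w(z)\prod_{j\in S}(\zeta_j^{z_j}-1).$$
The second equality follows by replacing the factors one at a time, using the zero line sums. Each $\zeta_j^{z_j}-1$ is divisible by $1-\zeta_j$ in $\mathcal O$. Therefore $s_S\in\mathcal O$, and F1 applies. ∎

Give the vertex $S$ the color of $s_S$.

**Lemma 5.** *The two ends of an edge of $E_=$ have the same color.*

*Proof.* Let the edge be $\{S,S'\}$, where $S'=S\cup\{j\}$ and $j\notin S$. For its gadget $g$, the function $u'_g$ factors through some $w:K_{S'}\to\mathbb Z[\omega]$. On $K_{S'}$, the transform of $\delta_je_S$ equals $\Pi_S$ at both $\chi_S$ and $\chi_{S'}$. Thus
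$$\hat w(\chi_S)=s_S\Pi_S,\qquad\hat w(\chi_{S'})=s_{S'}\Pi_S.$$

Let $\mathfrak p$ be a prime ideal containing $p_j$. By F2, $\zeta_j\equiv1\pmod{\mathfrak p}$, so the two left-hand sides are congruent. Also by F2, $\Pi_S\notin\mathfrak p$. Hence $s_{S'}/s_S\equiv1\pmod{\mathfrak p}$, and the order of this ratio is a power of $p_j$. Since $p_j\ne3$, the colors agree. ∎

**Lemma 6.** *The two ends of an edge of $E_{\ne}$ have different colors.*

*Proof.* Let the edge be $\{S,S\cup\{0\}\}$ with $0\notin S$. Write $s=s_S$, $s'=s_{S\cup\{0\}}$ and $\Pi=\Pi_S$. For its gadget $g$, the function $u'_g$ factors through some $w:\mathbb Z_4\times K_S\to\mathbb Z[\omega]$. Define
$$w_k=\sum_{z\in K_S}w(k,z)\chi_S(z)\in\mathcal O,\qquad F(\xi)=\sum_{k=0}^3w_k\xi^k.$$
By (3),
$$F(1)=2s\Pi,\qquad F(-1)=2s'\Pi,\qquad F(\mathrm i)\overline{F(\mathrm i)}=2\Pi\overline\Pi.$$

The first two identities give $w_0+w_2=(s+s')\Pi$ and $w_1+w_3=(s-s')\Pi$. Consequently,
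$$\theta:=\frac{F(\mathrm i)}{1+\mathrm i}=(s-\mathrm is')\Pi-(1-\mathrm i)(w_2+\mathrm iw_3)\in\mathcal O,$$
and $\theta\equiv(s+s')\Pi\pmod{1+\mathrm i}$. The ideal $(1+\mathrm i)$ is invariant under complex conjugation. The third identity says that $\theta\bar\theta=\Pi\overline\Pi$, so
$$\Pi\overline\Pi\equiv(s+s')(\bar s+\bar s')\,\Pi\overline\Pi\pmod{1+\mathrm i}.$$

Let $\mathfrak p$ be a prime ideal containing $1+\mathrm i$, and hence $2$. All primes $p_j$ with $j\in S$ are odd, so F2 gives $\Pi\overline\Pi\notin\mathfrak p$. Cancel this factor and put $x=s'/s$. We obtain $1\equiv2+x+x^{-1}$, that is,
$$(x-\omega)(x-\omega^2)\equiv0\pmod{\mathfrak p}.$$
By F2, the order of $x/\omega$ or of $x/\omega^2$ is a power of $2$. The color of $x$ is therefore nonzero, so $s$ and $s'$ have different colors. ∎

### 2.6 Finalizing the Proof of Theorem 1

Apply Lemma 1, and let $p_1,\dots,p_r$ be the first $r$ primes greater than $3$. Build the system of Section 2.4, which has $\nu=O(r2^r)$ gadgets, and apply Lemma 2. The factors of $G$ have pairwise coprime orders. Hence $G\cong\mathbb Z_N$, where
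$$N=12\,p_1\cdots p_rP,\qquad P=O(r^24^r).$$
The prime number theorem gives $\ln N=(1+o(1))\,r\ln r$. Since $r=(1+o(1))\log_2m$, this is the claimed value of $N$. The construction takes time polynomial in $N$.

If the graph is 3-colorable, then Lemmas 1 and 3 and part 1 of Lemma 2 give a set $A$ with $\Delta A=D$. Conversely, such a set gives a phase solution by part 2 of Lemma 2. Lemmas 4–6 turn it into a solution of cube coloring, and Lemma 1 shows that the graph is 3-colorable. ∎

**Corollary 1.** *Suppose that the beltway problem can be solved in time $f(N)$.*

1. *If $f(N)=N^{O(1)}$, then $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.*
2. *If $f(N)=2^{(\log N)^{O(1)}}$, then every problem in NP has a quasi-polynomial algorithm.*
3. *If $f(N)=\exp(N^{c/\ln\ln N})$ for a constant $0<c<\ln2$, then 3-colorability can be decided in time $2^{O(m^{1-\delta})}$ for some $\delta>0$.*

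*The same conclusions hold for algorithms that find $A$ under the promise that it exists.*

*Proof.* Substitute the value of $N$ from Theorem 1. For part 3, note that $N^{c/\ln\ln N}=m^{c/\ln2+o(1)}$. Given a search algorithm, run it for its allotted time and verify its output. ∎

Since $|D|\le N^2$, part 1 also covers algorithms that are polynomial in the binary input length. The conclusion of part 3 would refute the 3-coloring analogue of the satisfiability hypothesis of Stearns and Hunt [17]. We do not use the Exponential Time Hypothesis, whose refutation was recently announced; see [4].

## 3 Higher Dimensions

A second dimension supplies polynomially many ports, which removes the superpolynomial loss.

**Theorem 2.** *For every fixed $d\ge2$, deciding whether a multiset $D$ in $\mathbb Z_N^d$ equals $\Delta A$ for some $A\subseteq\mathbb Z_N^d$ is NP-complete, even when $N$ is written in unary.*

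**Construction.** Consider a graph with $m\ge2$ edges and no isolated vertices. Choose a prime $p=O(m)$ that is at least its total number of vertices and edges, so that $p\ge5$. Let $K=\mathbb Z_4\times\mathbb Z_p^2$. Assign distinct elements $\lambda\in\mathbb Z_p$ to the vertices and edges, and let $\ell_\lambda(y)=y_1+\lambda y_2$.

The map $y\mapsto(y_0,\ell_\lambda(y))$ sends $K$ onto the group of Section 2.4 with $r=1$ and $p_1=p$. Pull back the ports $\{1\}$, $\{0,1\}$ and $\{1\}^*$ along this map. Call the resulting ports $(\lambda,0)$, $(\lambda,1)$ and $(\lambda,*)$. Ports with different $\lambda$ are disjoint, because the forms $\ell_\lambda$ are pairwise nonproportional.

Pull back the following gadgets as well:

- for each assigned $\lambda$, the vertex gadgets on $(\lambda,0)$ and $(\lambda,1)$;
- if $\lambda$ represents a vertex, the equality gadget between these two ports;
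- if $\lambda$ represents an edge, the inequality gadget on its three ports.

We need one more kind of gadget. For $\lambda\ne\lambda'$ and $\beta\in\{0,1\}$, a *bridge* has the ports $(\lambda,\beta)$ and $(\lambda',\beta)$. Its states are the pairs $(a,a)$, with function
$$\omega^a(-1)^{\beta y_0}\big([\ell_\lambda(y)=0]-[\ell_{\lambda'}(y)=0]\big).$$
For an edge $\lambda$ with ends $\lambda_0,\lambda_1$, add a bridge between $(\lambda,\beta)$ and $(\lambda_\beta,\beta)$ for each $\beta\in\{0,1\}$.

The transform of a bridge is supported on its two ports, since the two indicators have the same sum. As before, distinct gadgets share at most one port. Thus G1–G3 hold, and a proper 3-coloring of the graph gives a coloring of the system.

Now fix a phase solution. Let $\zeta=e^{2\pi\mathrm i/p}$, and let $s_{\lambda,\beta}$ be the phase of the character $y\mapsto(-1)^{\beta y_0}\zeta^{\ell_\lambda(y)}$. The proofs of Lemmas 4–6 involve only the gadget in question and the vertex gadgets on its ports, so they apply to the pulled-back gadgets. In particular, each $s_{\lambda,\beta}$ is a root of unity and has a color.

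**Lemma 7.** *If a bridge joins $(\lambda,\beta)$ and $(\lambda',\beta)$, then $s_{\lambda,\beta}$ and $s_{\lambda',\beta}$ have the same color.*

The proof is in Appendix B.

*Proof of Theorem 2.* Membership in NP is clear, as a solution has $\sqrt{|D|}$ elements.

For hardness, apply Lemma 2 to the system above, which has $O(m)$ gadgets. A 3-coloring of the graph gives a set with difference multiset $D$. Conversely, such a set gives a phase solution. Color each vertex $\lambda$ by the color of $s_{\lambda,0}$. By Lemmas 5–7, this coloring is proper.

The group is $G\cong\mathbb Z_{12pP}\times\mathbb Z_p$. It embeds in $\mathbb Z_N^d$ for $N=12pP=O(m^3)$. A subset of $\mathbb Z_N^d$ whose differences all lie in $G$ has a translate contained in $G$. The embedding therefore preserves the answer. ∎

## A Omitted Proofs in Section 2.1 – Proof of Lemma 1

We use Lemma 8 of Chen, Tao and Verschae [5] for a binary alphabet. This case goes back to Beneš [3].

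**Lemma 8** ([3, 5]). *For every permutation $\pi$ of $\{0,1\}^k$, one can compute in time $2^{O(k)}$ permutations $f_1,\dots,f_{2k}$ and coordinates $h_1,\dots,h_{2k}$ such that $\pi=f_{2k}\circ\dots\circ f_1$ and each $f_t$ changes no coordinate other than $h_t$.*

Recall that a Gray code lists all binary strings of a given length so that consecutive strings differ in one coordinate.

*Proof of Lemma 1.* Discard isolated vertices. A *token* is a pair consisting of a vertex and an incident edge. Let $k=\lceil\log_2(2m)\rceil$. We label the $2m$ tokens injectively by $\{0,1\}^k$ in two ways.

- The *initial* labels follow a Gray code, with the tokens of each vertex listed consecutively.
- The *final* labels are chosen so that the two tokens of each edge differ exactly in the first coordinate.

Extend the map from initial to final labels to a permutation, and apply Lemma 8. A token with initial label $x^0$ then passes through the labels $x^t=f_t(x^{t-1})$. Let $\beta_t$ be coordinate $h_t$ of $x^{t-1}$.

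Let $\gamma_0,\dots,\gamma_{4k}$ be the first strings of a Gray code of length $k'=\lceil\log_2(4k+1)\rceil$. Our cube is $\{0,1\}^k\times\{0,1\}^{k'}\times\{0,1\}$, with the first coordinate as direction $0$. Thus $2^r=2^{k+k'}=\Theta(m\log m)$. The token *owns* the vertices
$$(x^t,\gamma_{2t},0),\quad(x^t,\gamma_{2t},1)\qquad(0\le t\le2k),$$
$$(x^{t-1},\gamma_{2t-1},\beta_t),\quad(x^t,\gamma_{2t-1},\beta_t)\qquad(1\le t\le2k).$$
These vertices induce a connected subgraph of the cube.

No vertex has two owners. An owned vertex in layer $\gamma_{2t}$ determines $x^t$. An owned vertex in layer $\gamma_{2t-1}$ determines $x^{t-1}$, because its last bit gives coordinate $h_t$ and its first component gives the other coordinates. Each $f_t$ is a bijection, so either label determines the token.

Put into $E_=$ every cube edge whose ends have the same owner. For consecutive tokens of the same graph vertex, also put into $E_=$ the edge joining their vertices $(x^0,\gamma_0,0)$. For each graph edge, put into $E_{\ne}$ the edge joining the vertices $(x^{2k},\gamma_{4k},0)$ of its two tokens. The edges of $E_{\ne}$ have direction $0$ and do not belong to $E_=$.

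Apart from unowned vertices, which are unconstrained, the components of $E_=$ correspond to the vertices of the graph. The edges of $E_{\ne}$ join these components exactly as the edges of the graph do. The lemma follows. ∎

## B Omitted Proofs in Section 3 – Proof of Lemma 7

Write $s=s_{\lambda,\beta}$ and $s'=s_{\lambda',\beta}$, and let $g$ be the bridge. Use $z=\ell_\lambda(y)$ and $z'=\ell_{\lambda'}(y)$ as coordinates on $\mathbb Z_p^2$. Since $\hat u'_g$ is supported on the two ports,
$$u'_g(y)=(-1)^{\beta y_0}w(z,z'),\qquad w(z,z')=f(z)+f'(z'),$$
where $f$ and $f'$ each sum to zero and $w$ takes values in $\mathbb Z[\omega]$.

Comparing transforms with the bridge function gives $\sum_zf(z)\zeta^z=s$ and $\sum_{z'}f'(z')\zeta^{z'}=-s'$. Constants contribute nothing to these sums. Hence
$$s=\sum_zw(z,0)\zeta^z,\qquad-s'=\sum_{z'}w(0,z')\zeta^{z'}.$$

Modulo a prime ideal containing $p$, we have $\zeta\equiv1$. Therefore
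$$s-s'\equiv\sum_zw(z,0)+\sum_{z'}w(0,z')=pf'(0)+pf(0)=p\,w(0,0)\equiv0.$$
By F2, the order of $s'/s$ is a power of $p$. Since $p\ne3$, the colors agree. ∎

## C Conclusion

We have shown that the beltway problem has no polynomial or pseudo-polynomial algorithm unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$, and that its analogue in dimension two and higher is strongly NP-complete.

On the circle, our reduction handles graphs with $N^{(\ln2-o(1))/\ln\ln N}$ edges. This matches the maximal order of the number of divisors of $N$, so storing one color per divisor cannot do substantially better. It remains open whether the problem on the circle is NP-hard under polynomial-time reductions. Our argument also leaves open the turnpike problem with distances written in binary.
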